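\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mix}{\Omega_{\mathrm{mix}}}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Non-uniqueness for the macroscopic Muskat problem]{Non-uniqueness of entropy solutions for the macroscopic Muskat problem with time-dependent gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the entropy condition can fail to select a solution of macroscopic IPM, Otto's relaxation of the unstable Muskat problem, when gravity is switched on smoothly in time. The initial interface is flat. The solutions are Lipschitz for positive times, conserve every entropy, and have different mixing zones. In three dimensions the same happens under constant gravity, in an arbitrarily weak smooth straining flow.
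\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent When a heavy fluid lies above a light one in a porous medium, the interface breaks into fingers \cite{ST58} and is replaced by a \textbf{mixing zone} $\Mix$. For equal viscosities the motion is governed by the incompressible porous media (IPM) system. Its weak solutions are not unique \cite{CFG11,Sze12}, so one can only hope to predict macroscopic quantities, such as the coarse-grained density and the mixing zone.

Convex integration shows that IPM does not determine these either. Mixing solutions have been built from many different subsolutions \cite{CCF21,FSz18,NSz21,LM26}, in which the speed of opening $c$ of the mixing zone is a free parameter. Arnaiz, Castro and Faraco \cite{ACF21} related this speed to a loss of $1/c$ derivatives in a linear model. They singled out the selection of one evolution by a physical principle as perhaps the hardest question in the subject.

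The leading candidate is due to Otto \cite{Otto99}, who relaxed the gradient flow structure of IPM. Castro, Faraco and Gebhard \cite{CFG25} showed that maximal dissipation of potential energy among subsolutions leads to the same equation, which they call macroscopic IPM. If gravity is $-g$, it reads
\begin{equation}\label{e:mipm}
\partial_t\rho+\Div(\rho v+\rho^2 g)=0,\qquad \Div v=0,\qquad v=-\nabla P-\rho g .
\end{equation}
An \textbf{entropy solution} is a bounded weak solution such that
\begin{equation}\label{e:entropy}
\partial_t\Theta(\rho)+\Div\big(\Theta(\rho)v+\Psi(\rho)g\big)\le0,\qquad \Psi'(s)=2s\,\Theta'(s),
\end{equation}
for every smooth convex $\Theta$. For $g=e_2$, entropy solutions emanating from analytic unstable interfaces are constructed in \cite{CFG25}. They are Lipschitz for $t>0$, and it is conjectured there that they are unique. If $v$ and $g$ were given smooth functions, uniqueness would follow from Kruzhkov's theorem \cite{Kru70}. The question is whether it survives the coupling with Darcy's law.

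We show that it does not, if gravity may depend smoothly on time, as in a Hele-Shaw cell which is tilted from the horizontal position. We work on $\Omega=\T\times\R$, $\T=\R/2\pi\mathbb Z$, with the flat interface:
\begin{equation}\label{e:data}
\rho|_{t=0}=\rho_0:=\operatorname{sign}x_2,\qquad \rho-\rho_0\in C([0,1];L^2(\Omega)),\qquad v+g_1\rho\, e_1\in L^2(\Omega).
\end{equation}
The last condition fixes the flow at infinity, so that $\rho$ determines $v=v[\rho]$. Let $\mathsf c(s)=\max\{-1,\min\{s,1\}\}$. If $b(t)=\int_0^t g_2$ is positive for $t>0$, one entropy solution is Otto's rarefaction wave
\[
\bar\rho(t,x)=\mathsf c\Big(\frac{x_2}{2b(t)}\Big),\qquad \bar v=-g_1\bar\rho\,e_1 .
\]

\begin{teor}\label{t:main}
Let $0<\delta<1$, and let $\beta\in C^\infty([0,1];[0,1])$ vanish on $[0,\delta]$ and be positive on $(\delta,1]$. For every $j\in\mathbb N$ and $\varepsilon>0$ there exists $g\in C^\infty([0,1];\R^2)$ with
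\[
g(0)=0,\qquad \|g\|_{C^j([0,\delta])}\le\varepsilon,\qquad g=\beta e_2\ \text{ on }[\delta,1],\qquad b>0\ \text{ on }(0,1],
\]
such that \eqref{e:mipm}, \eqref{e:data} has, besides $\bar\rho$, an entropy solution $\rho$ with the following properties.
\begin{itemize}
\item[(i)] $\rho$ is locally Lipschitz on $(0,1]\times\Omega$, $v$ is bounded, and \eqref{e:entropy} holds with equality.
\item[(ii)] For $t>0$ the set $\Mix(t)=\{|\rho(t)|<1\}$ is the region between two $C^1$ graphs, and $|2b\nabla\rho-e_2|\le\varepsilon$ in it.
\item[(iii)] $\rho(t)\ne\bar\rho(t)$ for every $t\in(0,1]$. For all but finitely many $t\in(\delta,1]$, the set $\Mix(t)$ is not a horizontal strip.
\end{itemize}
In particular, the horizontal translates of $\rho$ give a continuum of entropy solutions with the same datum and pairwise different mixing zones.
\end{teor}

\begin{remark}
For small $\delta$ one can take $\beta=1$ on $[2\delta,1]$. The equation is then exactly that of \cite{CFG25} after an arbitrarily short time. The solutions are monotone in $x_2$ and have no shocks, so no admissibility condition on shocks can discard them.
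\end{remark}

In three dimensions gravity can be kept constant. It suffices to place a vertical interface in a weak potential flow.

\begin{teor}\label{t:3d}
For every $\delta,\varepsilon>0$ and $j\in\mathbb N$ there is a smooth family $\mathsf M(t)$, $t\in[0,1]$, of symmetric traceless $3\times3$ matrices, with $\|\mathsf M\|_{C^j}\le\varepsilon$ and $\mathsf M=0$ for $t\ge\delta$, such that the following holds. The system \eqref{e:mipm} in $[0,1]\times\R^3$, with $g=e_3$ and $\rho|_{t=0}=\operatorname{sign}x_2$, has a continuum of entropy solutions for which $v-\mathsf M(t)x$ is bounded. They are locally Lipschitz for $t>0$ and have pairwise different mixing zones. The difference of any two of the velocities tends to zero as the distance to the mixing zones tends to infinity.
\end{teor}

Both results use a smooth external drive, whose component normal to the interface changes sign infinitely often as $t\to0$. They do not settle the conjecture of \cite{CFG25}, which concerns $g\equiv e_2$. They do show that \eqref{e:mipm} has no uniqueness theory which, like Kruzhkov's, allows smooth time-dependent coefficients.

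Let us describe the mechanism. Write $g=(\dot a,\dot b)$. Changing $b$ opens or closes the mixing zone, and changing $a$ shears it. When $(a,b)$ runs along a small loop, $\bar\rho$ returns to its initial state, but short waves inside the mixing zone do not. Depending on their direction, they are amplified or damped by a fixed factor, however small the loop is. We amplify a modulated wave of frequency $\lambda_{n+1}$. Its self-interaction creates a much weaker wave of frequency $\lambda_n\ll\lambda_{n+1}$ with another direction. The next loops amplify the new wave and damp the old one, and so on. The errors remain under control thanks to a sharp energy estimate: up to negligible losses, no perturbation grows faster than our waves, even if it moves the boundary of the mixing zone.

Inverse cascades from infinite frequency were used for the Navier--Stokes equations by Coiculescu and Palasek \cite{CP25} and by Cheskidov, Dai and Palasek \cite{CDP25}. Passing a solution from one frequency to the next by means of oscillating coefficients goes back to the counterexamples of Pli\'s \cite{Plis63}. The amplification of short waves on an affine density is central to the blow-up results for IPM in \cite{CMZ24,Zheng26}. Our energy is a time-dependent negative norm in the spirit of \cite{ACF21}, and can be viewed as a linearization of the Wasserstein distance of \cite{Otto99}. A related identity for IPM appears in \cite{Zheng26}.

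In Section 2 we write the equation as an ODE in a Hilbert space and introduce the relevant symbols. Section 3 contains the energy estimate. In Section 4 we choose the gravity and construct an approximate cascade. The theorems are proved in Section 5.

\section{The mixing zone and its symbols}

From now on $(a,b)$ is a smooth path of length at most $3$, with $|a|\le1$ and $0<b\le2$, and $g=(\dot a,\dot b)$. For Lipschitz densities the first equation in \eqref{e:mipm} is
\begin{equation}\label{e:transport}
\partial_t\rho+(v+2\rho g)\cdot\nabla\rho=0,
\end{equation}
and the chain rule gives equality in \eqref{e:entropy}. The system is invariant under reparametrizations of the path.

\subsection{Lagrangian formulation}
Let $\Sigma=\T\times(-1,1)$. The characteristics of $\bar\rho$ in the mixing zone are
\[
\bar Z(t,y)=(y_1+ay_2,\,2by_2),\qquad y\in\Sigma .
\]
We extend each $\zeta\in H^3(\Sigma;\R^2)$ by a fixed bounded extension operator, with support in $\{|y_2|\le2\}$. If $\|\zeta\|_{H^3}\le c_0b$ and $c_0$ is small, then $Z=\bar Z+\zeta$ is a $C^1$ diffeomorphism of $\Omega$. We define $\rho_\zeta$ by $\rho_\zeta\circ Z=\mathsf c(y_2)$; it does not depend on the extension. Let $\mathcal X$ be the space of functions in $H^1(\Omega)$ which are $H^3$ on each component of $\Omega\setminus\partial\Sigma$.

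\begin{lemma}\label{l:ode}
If $c_0$ is small and $\|\zeta\|_{H^3}\le c_0b$, then $v[\rho_\zeta]\circ Z=-\dot a\,\mathsf c(y_2)e_1+V(\zeta)$, where $V(\zeta)\in\mathcal X$ is linear in $g$, is real analytic in $(a,b,\zeta)$, and vanishes if $\zeta_2=0$. Moreover $V(\zeta)=L\zeta+N(\zeta)$, where $L$ is linear, $N(0)=0$, and
\begin{equation}\label{e:N}
\|L\zeta\|_{\mathcal X}\le \frac{C|g|}{b}\|\zeta\|_{H^3},\quad
\|N(\zeta)-N(\zeta')\|_{\mathcal X}\le \frac{C|g|}{b^2}\big(\|\zeta\|_{H^3}+\|\zeta'\|_{H^3}\big)\|\zeta-\zeta'\|_{H^3}.
\end{equation}
The function $W=(L\zeta)_1-i(L\zeta)_2$ solves
\begin{equation}\label{e:W}
(a+2ib)\partial_1W-\partial_2W=(\dot b-i\dot a)\one_\Sigma\,\partial_1\zeta_2 .
\end{equation}
Finally, $\rho_\zeta$ is a locally Lipschitz solution of \eqref{e:mipm} whenever
\begin{equation}\label{e:ode}
\partial_t\zeta=V(\zeta)\quad\text{in }\Sigma .
\end{equation}
\end{lemma}

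\begin{proof}
Let $\{f,h\}=\partial_1f\,\partial_2h-\partial_2f\,\partial_1h$. Pulled back by $Z$, the equations $\Div v=0$ and $\operatorname{curl}(v+\rho_\zeta g)=0$ become
\[
\{V_1,Z_2\}-\{V_2,Z_1\}=-\dot a\one_\Sigma\partial_1\zeta_2,\qquad
\{V_1,Z_1\}+\{V_2,Z_2\}=\dot b\one_\Sigma\partial_1\zeta_2 .
\]
With $\mathcal W=V_1-iV_2$ and $\mathcal D=(a+2ib)\partial_1-\partial_2$, this is
\begin{equation}\label{e:beltrami}
\mathcal D\mathcal W+\{\mathcal W,\zeta_1+i\zeta_2\}=(\dot b-i\dot a)\one_\Sigma\,\partial_1\zeta_2 .
\end{equation}
Let $\mathcal Y$ be the space of piecewise $H^2$ functions whose mean in $y_1$ is supported in $[-2,2]$ and has integral zero. We claim that $\|\mathcal D^{-1}\|_{\mathcal Y\to\mathcal X}\le C/b$. The zero mode in $y_1$ is inverted by integration. On the other modes, Plancherel's theorem gives $\|\partial_1^{l+1}\mathcal D^{-1}f\|_{L^2}\le\|\partial_1^lf\|_{L^2}/2b$ for $l\le2$. The derivatives in $y_2$ are then read from the equation on each component.

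The bracket in \eqref{e:beltrami} maps $\mathcal X$ to $\mathcal Y$ with norm at most $C\|\zeta\|_{H^3}$, because $H^2$ is an algebra and the Jacobian has integral zero. Also $\partial_1$ maps $\mathcal X$ to $\mathcal Y$. A Neumann series now solves \eqref{e:beltrami} and gives the analyticity, \eqref{e:N} and \eqref{e:W}. The resulting field is $v[\rho_\zeta]$, since harmonic fields in $L^2(\Omega)$ vanish.

Equation \eqref{e:ode} says that $\partial_tZ=(v+2\rho_\zeta g)\circ Z$ in $\Sigma$. This is \eqref{e:transport} in $Z(\Sigma)$, and $\rho_\zeta$ is locally constant outside the closure of this set.
\end{proof}

\subsection{Symbols}
\begin{definition}
The slope of $e^{i(ky_1+\eta y_2)}$ is $\sigma=\eta/k\in\R\cup\{\infty\}$. Given a function $p(\sigma)$, we denote by $p(D)$ the Fourier multiplier on $\Omega$ with symbol $p(\eta/k)$.
\end{definition}

Real symbols preserve real functions. We will use
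\begin{equation}\label{e:symbols}
\nu(t,\sigma)=(2b,\sigma-a),\qquad
m(t,\sigma)=\frac{2b\dot b+(a-\sigma)\dot a}{|\nu|^2},\qquad
q(t,\sigma)=\frac{(\nu\cdot g)\,\nu}{4b^2|\nu|^2},
\end{equation}
with $m$ and $q$ extended by continuity to $\sigma=\infty$. Taking the Fourier transform in \eqref{e:W} gives
\begin{equation}\label{e:L2}
(L\zeta)_2=m(t,D)(\one_\Sigma\zeta_2).
\end{equation}
Since $m=\partial_t\log|\nu|-2b\dot b/|\nu|^2$, the propagator of $\partial_t-m(t,D)$ has symbol
\begin{equation}\label{e:Phi}
\Phi(t,s,\sigma)=\frac{|\nu(t,\sigma)|}{|\nu(s,\sigma)|}\,H(t,s,\sigma),\qquad
H(t,s,\sigma)=\exp\Big(-\int_s^t\frac{2b\dot b}{|\nu|^2}\Big).
\end{equation}
The factor $H$ is constant while $b$ is constant, and is proportional to $|\nu|^{-1/2}$ while $a$ is constant.

Let $\nabla_t=(2b\partial_1,\partial_2-a\partial_1)$, which has symbol $ik\nu$, and set
\[
Q(u,u')=-\nabla_t\cdot\big(u\;q(t,D)u'\big).
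\]

\begin{lemma}\label{l:euler}
Let $u\in C^1_tH^6$ have compact support in $\Sigma$, and let $\rho\circ\bar Z=\mathsf c(y_2)+u/2b$. Then, in $\Sigma$,
\begin{equation}\label{e:R}
2b\,\big[\partial_t\rho+(v[\rho]+2\rho g)\cdot\nabla\rho\big]\circ\bar Z=R[u]:=\partial_tu-m(t,D)u-Q(u,u).
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho=\bar\rho+w$ and $v=\bar v+v'$. The expression in brackets is
\[
\big(\partial_t+(\bar v+2\bar\rho g)\cdot\nabla\big)w+\frac{v_2'+2\dot bw}{2b}+\Div\big(w(v'+wg)\big).
\]
In the variables $y$ we have $w=u/2b$ and $\nabla=\nabla_t/2b$, and the first operator is $\partial_t$. The field $v'+wg$ is the projection of $wg$ onto gradients, so it equals $2b\,q(t,D)u$. In particular $v_2'=-m(t,D)u$. Substituting, we obtain \eqref{e:R}.
\end{proof}

\subsection{Comments on possible generalizations}
The jump in $\rho_0$ is not essential. If we start at $t=-1$ from a Lipschitz ramp and let $b$ decrease smoothly to zero, with all derivatives vanishing at $t=0$, we reach $\rho_0$. Thus Theorem \ref{t:main} also gives non-uniqueness from Lipschitz data. Regarded as functions on $\Omega\times\T$, our densities also solve the three-dimensional system with $g$ replaced by $e_3+(g(t),0)$. This describes a container under constant gravity which is gently shaken. We do not treat different viscosities, for which the symbols depend on the position.

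\section{Energy estimates}

Let $\mathcal U(t,s)$ be the propagator in $H^3(\Sigma)$ of the linearized equation $\partial_t\zeta=L\zeta$. Apart from a power of $b$, its growth depends only on how much the mixing zone is compressed. We write $\dot b_-=\max\{-\dot b,0\}$.

\begin{prop}\label{p:energy}
There is an absolute constant $C$ such that, for $s\le t$,
\[
\|\mathcal U(t,s)\|_{H^3\to H^3}\le\frac{C}{b(s)}\,\mathcal G(t,s),\qquad \mathcal G(t,s):=\exp\int_s^t\frac{\dot b_-}{2b}.
\]
\end{prop}

\begin{proof}
Let $f(t,y_2)$ be the $k$-th Fourier coefficient of $\one_\Sigma\zeta_2$, with $k\neq0$. Set
\[
D_a=-i\partial_2-ak,\qquad \mathcal P=4b^2k^2+D_a^2,\qquad \mathcal M=2b\dot bk^2-\dot akD_a,\qquad \phi=\mathcal P^{-1}f .
\]
By \eqref{e:L2}, $\partial_tf=\one_{(-1,1)}\mathcal M\phi$. Consider the energy
\[
\mathcal E=\langle f,\phi\rangle=4b^2k^2\|\phi\|_{L^2(\R)}^2+\|D_a\phi\|_{L^2(\R)}^2 .
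\]
Since $\partial_t\mathcal P=2\mathcal M+4b\dot bk^2$, we have
\[
\dot{\mathcal E}=2\re\langle\partial_tf,\phi\rangle-\langle(\partial_t\mathcal P)\phi,\phi\rangle
=-4b\dot bk^2\|\phi\|_{L^2}^2-2\re\int_{|y_2|>1}\mathcal M\phi\;\overline\phi .
\]
For $|y_2|>1$ the function $\phi$ is a decaying solution of $\mathcal P\phi=0$, so $D_a\phi=\pm2ib|k|\phi$ there. The term containing $\dot a$ is therefore purely imaginary, and
\[
\dot{\mathcal E}=-\frac{\dot b}{b}\Big(4b^2k^2\|\phi\|_{L^2(\R)}^2+\|D_a\phi\|_{L^2(|y_2|>1)}^2\Big)\le\frac{\dot b_-}{b}\,\mathcal E .
\]

By \eqref{e:W}, the $k$-th coefficient of $W$ has $L^2$ norm $|g||k|\mathcal E^{1/2}$, and the zero mode of $W$ vanishes. Moreover $|k|\,\mathcal E(s)^{1/2}\le\|f(s)\|_{L^2}/2b(s)$. Summing in $k$,
\[
\sum_{l\le3}\|\partial_1^lW(t)\|_{L^2}\le C|g(t)|\,\Lambda(t),\qquad \Lambda(t):=\frac{\mathcal G(t,s)}{b(s)}\|\zeta(s)\|_{H^3}.
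\]
Let $\Xi_i=\sum_{l\le3-i}\|\partial_1^l\partial_2^i\zeta\|_{L^2(\Sigma)}$ for $0\le i\le 3$. We use \eqref{e:W} $i$ times in $\Sigma$ to trade $\partial_2$ for $\partial_1$. Since $\partial_t(\zeta_1-i\zeta_2)=W$, this gives
\[
\dot\Xi_i\le C|g|\Big(\Lambda+\sum_{i'<i}\Xi_{i'}\Big).
\]
The function $\Lambda$ is nondecreasing and $\int|g|\le3$. Hence $\Xi_i\le C\Lambda$ by induction on $i$.
\end{proof}

\section{Semiclassical estimates for the inverse cascade}

In this section time runs over $(-\infty,0]$. It will be reparametrized in Section 5.

\subsection{The path}
Let $\lambda_1$ be a large power of $2$. For $n\ge1$ we set
\begin{gather*}
\lambda_{n+1}=\lambda_n^{10000},\qquad \epsilon_n=\lambda_n^{-100},\qquad \theta_n=\lambda_n^{-1/2},\qquad
\Gamma_n=\epsilon_{n+1}^{-2}\theta_{n+1}^{-1}=2^{K_n/2},\\
d_n=e^{-\sqrt{\log\lambda_n}},\qquad b_n=d_n^2,\qquad \sigma_n=-\sum_{l\ge n}d_l,\qquad J_n=[\sigma_n-\theta_n,\sigma_n+\theta_n].
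\end{gather*}
Thus $K_n=401\log_2\lambda_{n+1}$ is an integer and $d_{n+1}=d_n^{100}$.

We write $X\lessapprox Y$ if $X\le C_\kappa\lambda_n^\kappa Y$ for every $\kappa>0$, and $X\approx Y$ if also $Y\lessapprox X$. A quantity is \textit{negligible} if it is at most $C_\kappa\lambda_n^{-\kappa}$ for every $\kappa$. The constants never depend on $n$, $\lambda_1$ or $t$. Neither notion changes if $n$ is shifted by a bounded amount. Notice that $2^n$, $K_n$ and $b_n^{-1}$ are all $\lessapprox1$.

The path consists of segments. Each one is traversed in unit time, with a fixed strictly increasing smooth profile whose derivatives all vanish at both ends. Let $t_1=0$ and $t_{n+1}=t_n-2-4K_n$. During $I_n=[t_{n+1},t_n]$, the point $(a,b)$ first follows the two segments
\begin{equation}\label{e:legs}
(\sigma_{n+1},b_{n+1})\to(\sigma_n,b_{n+1})\to(\sigma_n,b_n),
\end{equation}
and then follows $K_n$ times the loop
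\begin{equation}\label{e:loop}
(\sigma_n,b_n)\to(\sigma_{n+1},b_n)\to(\sigma_{n+1},2b_n)\to(\sigma_n,2b_n)\to(\sigma_n,b_n).
\end{equation}
The total length tends to zero as $\lambda_1\to\infty$. Let $G(t)=\exp\int_t^0\dot b_-/2b$. Each loop contributes a factor $\sqrt2$, so
\begin{equation}\label{e:G}
G(t_n)=\Gamma_1\cdots\Gamma_{n-1}=(\lambda_2\cdots\lambda_n)^{200.5}\le\epsilon_n^{-2}\lambda_n^{0.6}.
\end{equation}

\subsection{Preliminary lemmas}

\begin{lemma}\label{l:gain}
For $s,t\in I_n$,
\[
\Phi(t,s,\sigma_n)\approx\frac{G(s)}{G(t)},\qquad \Phi(t,s,\sigma_{n+1})\approx\frac{G(t)}{G(s)},\qquad \Phi(t,s,\sigma_{n-1})\approx1\quad(n\ge2).
\]
Let $s,t\in I_{n+1}\cup I_n$. Then $m$, $q$ and each of their derivatives in $\sigma$ are $\lessapprox1$. If $l\in\{n,n+1\}$ and $|\sigma-\sigma_l|\le2\theta_l$, then $|\partial_\sigma^i\Phi(t,s,\sigma)|\lessapprox\Phi(t,s,\sigma_l)$ for every $i\ge0$.
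\end{lemma}

\begin{proof}
By \eqref{e:Phi}, any part of a segment contributes a factor $\approx1$. A whole loop \eqref{e:loop} multiplies both $\Phi$ and $H$ by
\[
\mu_n(\sigma)=\left(\frac{16b_n^2+(\sigma-\sigma_n)^2}{4b_n^2+(\sigma-\sigma_n)^2}\cdot\frac{4b_n^2+(\sigma-\sigma_{n+1})^2}{16b_n^2+(\sigma-\sigma_{n+1})^2}\right)^{1/4}.
\]
Up to factors $1+O(d_n^2)$,
\begin{equation}\label{e:mu}
\mu_n(\sigma_n)=\sqrt2,\qquad \mu_n(\sigma_{n+1})=1/\sqrt2,\qquad \mu_n(\sigma_{n-1})=1 .
\end{equation}
As $K_nd_n^2\le C$, the first claim follows. The second follows from \eqref{e:symbols} and $|\nu|\ge2b$. It implies that $|\partial^i_\sigma\log\Phi|\lessapprox1$ for $i\ge1$, which gives the third.
\end{proof}

In particular, on $I_n$ we have
\begin{equation}\label{e:Q}
\|Q(u,u')\|_{H^l}\lessapprox\|u\|_{H^{l+1}}\|u'\|_{H^{l+1}},\qquad l=5,6 .
\end{equation}

\begin{lemma}\label{l:local}
Let $p$ be supported in $[-1,1]$, with $|p^{(i)}|\le C_i\lambda_n^{C+i/2}$ for all $i$. Let $f$ have frequencies $\lambda_n/2\le|k|\le4\lambda_n$ and $\|f\|_{L^2}\le\lambda_n^C$. If $f$ is negligible in $L^2(|y_2|>\ell)$, then $p(D)f$ is negligible in $H^7(|y_2|>\ell+\lambda_n^{-1/4})$.
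\end{lemma}

\begin{proof}
On the $k$-th mode, $p(D)$ is the convolution with $|k|\check p(ky_2)$. Integration by parts shows that every derivative of $\check p(s)$ is at most $C_i\lambda_n^{C+i/2}|s|^{-i}$ for all $i$. So the kernel and its first seven derivatives are negligible in $L^1(|y_2|>\lambda_n^{-1/4})$. On these frequencies the norm of $p(D):L^2\to H^7$ is at most a power of $\lambda_n$, which takes care of the part of $f$ in $\{|y_2|>\ell\}$.
\end{proof}

Let $\alpha_n(t)=\Phi(t,t_n,\sigma_n)$. By Lemma \ref{l:gain},
\begin{equation}\label{e:alpha}
\alpha_n(t)\approx G(t_n)/G(t)\ \text{ on }I_n,\qquad \alpha_n\lessapprox1\ \text{ on }I_n\cup I_{n-1}.
\end{equation}
The transfer from one wave to the next is described by the symbol
\[
T_n(\sigma)=\int_{t_{n+2}}^{t_n}\Phi(t_n,s,\sigma)\,\alpha_{n+1}(s)^2\;q(s,\sigma_{n+1})\cdot\nu(s,\sigma)\,ds .
\]
We need it to be elliptic on $J_n$.

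\begin{lemma}\label{l:transfer}
If $\lambda_1$ is large, then $|T_n|\approx\Gamma_n$ and $|\partial_\sigma^iT_n|\lessapprox\Gamma_n$ on $J_n$, for every $i$.
\end{lemma}

\begin{proof}
The upper bounds follow from Lemma \ref{l:gain}. Since $|J_n|=2\lambda_n^{-1/2}$, it remains to prove the lower bound at $\sigma_n$. Write $\nu=\nu(s,\sigma_{n+1})$ and $\nu'=\nu(s,\sigma_n)$. By \eqref{e:Phi},
\[
T_n(\sigma_n)=\Phi(t_n,t_{n+1},\sigma_n)\frac{|\nu'(t_{n+1})|}{|\nu(t_{n+1})|^2}\int_{t_{n+2}}^{t_n}h\,\frac{(\nu\cdot g)(\nu\cdot\nu')}{4b^2|\nu'|}\,ds,\qquad
h=\frac{H(s,t_{n+1},\sigma_{n+1})^2}{H(s,t_{n+1},\sigma_n)} .
\]
The factor in front of the integral is $\approx\Gamma_n$. Let $\Lambda=d_n/d_{n+1}=(b_n/b_{n+1})^{1/2}$. Then $K_{n+1}=o(\Lambda)$, where $o(\cdot)$ refers to $\lambda_1\to\infty$ and is uniform in $n$. We show that the integral is $(1+o(1))\Lambda^2/4$.

On the first segment of \eqref{e:legs} we have $h=1$. With $x=\sigma_{n+1}-a$, its contribution is
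\[
\int_0^{d_n}\frac{x(d_n-x)-4b_{n+1}^2}{2b_{n+1}\sqrt{4b_{n+1}^2+(d_n-x)^2}}\,dx=(1+o(1))\frac{d_n^2}{4b_{n+1}}=(1+o(1))\frac{\Lambda^2}{4}.
\]
On the second segment $\nu=(2b,d_n)$, $\nu'=(2b,0)$ and $h\le(b/b_{n+1})^{1/2}$. The integrand is $h\,d_n\dot b/2b$, so the contribution is at most $d_n\Lambda$.

On a loop in $I_l$, $l\in\{n,n+1\}$, we have $|\sigma_{n+1}-a|\le d_l$, and hence
\[
\int\frac{|\nu\cdot g|\,|\nu|}{4b^2}\,ds\le C\frac{d_l^2}{b_l}=C .
\]
Within a loop $H$ changes by at most a factor $2$. By \eqref{e:mu}, $h\le C$ on the loops in $I_{n+1}$ and $h\le C\Lambda$ on those in $I_n$. So the loops contribute at most $CK_{n+1}+CK_n\Lambda=o(\Lambda^2)$. Finally, on the first two segments in $I_{n+1}$ the integrand is $\lessapprox\Gamma_{n+1}^{-2}$.
\end{proof}

\subsection{Waves and correctors}
Fix a real $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$. Let $\ell_n=\frac14-2^{-n-2}$. Fix cut-off functions $\chi_n(y_2)$, independent of $\lambda_1$, which equal $1$ for $|y_2|\le\ell_n$, vanish for $|y_2|\ge\ell_n+2^{-n-4}$, and satisfy $|\chi_n^{(i)}|\le C_i2^{ni}$. Set
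\[
\varphi_n=\lambda_n(y_1+\sigma_ny_2),\qquad p_n(t,\sigma)=\psi\Big(\frac{\sigma-\sigma_n}{\theta_n}\Big)\Phi(t,t_n,\sigma).
\]
Starting from $S_1=0$, we define recursively
\begin{equation}\label{e:waves}
\begin{gathered}
A_n=\chi_n\,(1+\theta_nS_n),\qquad U_n(t)=p_n(t,D)\big(A_ne^{i\varphi_n}\big),\qquad u_n=2\epsilon_n\re U_n,\\
S_{n+1}=-\frac{\Gamma_n}{4}\,\partial_1^{-1}\,T_n(D)^{-1}u_n(t_n).
\end{gathered}
\end{equation}
Each $u_n$ solves $\partial_tu_n=m(t,D)u_n$. We use it for $t\in I_n\cup I_{n-1}$, with $I_0=\emptyset$.

By induction, $S_n$ is real, has frequencies $|k|\le\lambda_n/2$, and satisfies $\|S_n\|_{H^7}\le1$. Indeed, these properties imply that $U_n$ has frequencies $\lambda_n/2\le k\le2\lambda_n$ and slopes in $J_n$. Hence
\begin{equation}\label{e:Un}
\|U_n(t)\|_{H^l}\lessapprox\lambda_n^l\,\alpha_n(t),\qquad l\le7 .
\end{equation}
By Lemma \ref{l:transfer}, $\|S_{n+1}\|_{H^7}\lessapprox\epsilon_n\lambda_n^7$, which closes the induction if $\lambda_1$ is large. Moreover, by Lemma \ref{l:local},
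\begin{equation}\label{e:Slocal}
(1-\chi_{n+1}^2)\,S_{n+1}\ \text{ is negligible in }H^7 .
\end{equation}

We next compute the self-interaction of $u_n$, for $n\ge2$. Let $p^\sharp f=e^{-i\varphi_n}p(D)(fe^{i\varphi_n})$ and
\[
B(f,f')=2\re\big[\,\overline{p_n^\sharp f}\;(qp_n)^\sharp f'\,\big].
\]
Then $Q(u_n,u_n)=2\epsilon_n^2\re Q(U_n,U_n)-\epsilon_n^2\,\nabla_t\cdot B(A_n,A_n)$. We approximate it by $F_n=F_n^h+F_n^0+F_n^s$, where
\[
F_n^h=2\epsilon_n^2\re Q(U_n,U_n),\quad
F_n^0=-\epsilon_n^2\,\nabla_t\cdot B(\chi_n,\chi_n),\quad
F_n^s=-4\epsilon_n^2\theta_n\alpha_n^2\;q(t,\sigma_n)\cdot\nabla_tS_n .
\]
The corrector is
\[
z_n(t)=\int_{t_{n+1}}^t\Phi(t,s,D)F_n(s)\,ds=z_n^h+z_n^0+z_n^s .
\]
We also set $F_1=z_1=0$. The last estimate in the next lemma says that the corrector of one wave turns into the following wave.

\begin{lemma}\label{l:corrector}
Let $n\ge2$. Then
\begin{align}
\|Q(u_n,u_n)-F_n\|_{H^5}&\lessapprox\epsilon_n^2\lambda_n^{-1}\alpha_n^2&&\text{on }I_n\cup I_{n-1},\label{e:wkb}\\
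\|z_n\|_{H^6}&\lessapprox\epsilon_n^2\lambda_n^{14}\alpha_n&&\text{on }I_n,\label{e:z1}\\
\|z_n-u_{n-1}\|_{H^6}&\lessapprox\epsilon_n^2\lambda_n^{14}&&\text{on }I_{n-1}.\label{e:z2}
\end{align}
\end{lemma}

\begin{proof}
If $|k|\le\lambda_n/2$, the slope of $e^{i\varphi_n}e^{i(ky_1+\eta y_2)}$ differs from $\sigma_n$ by at most $2(|k|+|\eta|)/\lambda_n$. For $f$ with such frequencies,
\[
\|p^\sharp f-p(\sigma_n)f\|_{H^6}\le C\lambda_n^{-1}\|p'\|_{L^\infty}\|f\|_{H^7}.
\]
For $p=p_n$ and $p=qp_n$ we have $\|p\|_{L^\infty}\lessapprox\alpha_n$ and $\lambda_n^{-1}\|p'\|_{L^\infty}\lessapprox\theta_n\alpha_n$. Therefore, for real $f,f'$ with such frequencies,
\[
\|B(f,f')-2\alpha_n^2\,q(t,\sigma_n)ff'\|_{H^6}\lessapprox\theta_n\alpha_n^2\|f\|_{H^7}\|f'\|_{H^7}.
\]
Expanding $A_n=\chi_n+\theta_n\chi_nS_n$, we get
\[
\|B(A_n,A_n)-B(\chi_n,\chi_n)-4\theta_n\alpha_n^2\,q(t,\sigma_n)\chi_n^2S_n\|_{H^6}\lessapprox\theta_n^2\alpha_n^2 .
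\]
Together with \eqref{e:Slocal}, this proves \eqref{e:wkb}.

By \eqref{e:Q}, \eqref{e:Un} and the definitions, each of the three parts of $F_n$ has $H^6$ norm $\lessapprox\epsilon_n^2\lambda_n^{14}\alpha_n^2$. The slopes of $F_n^h$ lie in $J_n$, because $\{k>0,\ \eta/k\in J_n\}$ is a convex cone. There $\Phi(t,s,\sigma)\lessapprox\alpha_n(t)/\alpha_n(s)$. The function $F_n^0$ does not depend on $y_1$, so $\Phi(t,s,D)$ acts on it as the identity. The slopes of $F_n^s$ lie in $J_{n-1}$, where $\Phi(t,s,\sigma)\lessapprox1$ for $s,t\in I_n$. In view of \eqref{e:alpha}, these facts give \eqref{e:z1}. They also give $\|z_n^h+z_n^0\|_{H^6}\lessapprox\epsilon_n^2\lambda_n^{14}$ on $I_{n-1}$.

Finally, $\nabla_tS_n=\nu(t,D)\partial_1S_n$ and $\epsilon_n^2\theta_n=\Gamma_{n-1}^{-1}$. So by \eqref{e:waves},
\[
z_n^s(t_{n-1})=-4\Gamma_{n-1}^{-1}\,T_{n-1}(D)\,\partial_1S_n=u_{n-1}(t_{n-1}).
\]
Consequently, for $t\in I_{n-1}$,
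\[
z_n^s(t)-u_{n-1}(t)=-\int_t^{t_{n-1}}\Phi(t,s,D)F_n^s(s)\,ds .
\]
Here $t\le s$, so $\Phi(t,s,\sigma)\lessapprox1$ on $J_{n-1}$. This proves \eqref{e:z2}.
\end{proof}

\subsection{The approximate solution}
Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(y_2)=1$ for $|y_2|\le\frac12$.

\begin{prop}\label{p:approx}
There exists $u\in C^1((-\infty,0];H^6)$, supported in $\T\times\operatorname{supp}\chi$, such that $u(0)=\chi u_1(0)$ and, on $I_n$,
\begin{equation}\label{e:size}
\|u\|_{H^6}+\|R[u]\|_{H^5}\lessapprox\epsilon_n\lambda_n^6,\qquad
G\,\|R[u]\|_{H^5}\lessapprox
\begin{cases}\epsilon_1^2\lambda_1^{12},&n=1,\\ \lambda_n^{-0.4},&n\ge2.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
On $I_n$, let $r=u_{n+1}+z_{n+1}-u_n$. By \eqref{e:Un} and \eqref{e:z2},
\[
\|r\|_{H^6}\lessapprox\epsilon_{n+1}\lambda_{n+1}^6,\qquad \|r-u_{n+1}\|_{H^6}\lessapprox\epsilon_{n+1}^2\lambda_{n+1}^{14}.
\]
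Let $\vartheta(t)$ be a translate of a fixed smooth cut-off, equal to $1$ for $t\le t_n-1$ and to $0$ near $t_n$. Define
\[
\tilde u=u_n+z_n+\vartheta r\qquad\text{on }I_n .
\]
At $t_{n+1}$ both definitions give $u_{n+1}+z_{n+1}$, since $z_n(t_{n+1})=0$. Both time derivatives vanish there because $g$ does. With $w=u_n+z_n$, we have $R[\tilde u]=R_1+R_2+R_3$, where
\[
R_1=F_n-Q(w,w),\quad R_2=-\vartheta\big(Q(w,r)+Q(r,w)\big),\quad R_3=\vartheta F_{n+1}-\vartheta^2Q(r,r)+\dot\vartheta r .
\]

We use \eqref{e:G}, \eqref{e:Q}, Lemma \ref{l:corrector} and $G\alpha_n\lessapprox G(t_n)$. For $n\ge2$,
\[
\|R_1\|_{H^5}\lessapprox\big(\epsilon_n^2\lambda_n^{-1}+\epsilon_n^3\lambda_n^{20}\big)\alpha_n^2,\qquad\text{so}\qquad G\|R_1\|_{H^5}\lessapprox\lambda_n^{-0.4}.
\]
For $n=1$ we have $R_1=-Q(u_1,u_1)$, so $G\|R_1\|_{H^5}\lessapprox\epsilon_1^2\lambda_1^{12}$. Since $G(t_n)\le\lambda_{n+1}$,
\[
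\|R_2\|_{H^5}\lessapprox\alpha_n\epsilon_{n+1}\lambda_{n+1}^6,\qquad G\|R_2\|_{H^5}\lessapprox\epsilon_{n+1}\lambda_{n+1}^7 .
\]
For $t\le t_n-1$ we have $\vartheta=1$ and $G\le G(t_{n+1})$, so
\[
\|R_3\|_{H^5}\lessapprox\epsilon_{n+1}^2\lambda_{n+1}^{-1}+\epsilon_{n+1}^3\lambda_{n+1}^{20},\qquad G\|R_3\|_{H^5}\lessapprox\lambda_{n+1}^{-0.4}.
\]
For $t\ge t_n-1$ we have $\|R_3\|_{H^5}\lessapprox\epsilon_{n+1}\lambda_{n+1}^6$ and $G\le\sqrt2\,G(t_n)$, so $R_3$ obeys the same weighted bound as $R_2$. Since $\lambda_{n+1}^{-0.4}\le\epsilon_n^2$, the function $\tilde u$ satisfies \eqref{e:size}.

It remains to localize. The functions $U_n$ and $z_{n+1}^s$, and their images under $m(t,D)$ and $q(t,D)$, are obtained from $A_ne^{\pm i\varphi_n}$ by multipliers as in Lemma \ref{l:local}. They are thus negligible in $H^7(|y_2|>\frac14)$, and so are $p_n^\sharp\chi_n$ and $(qp_n)^\sharp\chi_n$. Hence $F_n^h$, $F_n^0$ and $z_n^0$ are negligible in $H^6(|y_2|>\frac14)$. Also $m(t,D)z_n^0=0$. For $z_n^h$ we apply Lemma \ref{l:local} again, after multiplying $\Phi$ by a cut-off at scale $\theta_n$ which equals $1$ on $J_n$. Altogether, $\tilde u$ and $m(t,D)\tilde u$ are negligible in $H^6(|y_2|>\frac12)$.

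Set $u=\chi\tilde u$. Then
\[
R[u]-\chi R[\tilde u]=(\chi-1)\big(m(t,D)\tilde u+Q(\tilde u,\tilde u)\big)+m(t,D)(\tilde u-u)+Q(\tilde u,\tilde u)-Q(u,u).
\]
This is negligible in $H^5$, because $Q$ is local in its first argument. As $G$ is bounded on $I_n$ by a fixed power of $\lambda_n$, the proof is complete.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:3d}}

\begin{proof}[Proof of Theorem \ref{t:main}]
We extend the path to $t\in[0,1]$ and $t\in[1,2]$ by the two segments
\[
(\sigma_1,b_1)\to(\sigma_1,\lambda_1^{-1})\to(\sigma_1,2).
\]
On $[0,2]$ we have $\lambda_1^{-1/2}\le G\le1$, and always $\mathcal G(t,s)=G(s)/G(t)$. Throughout, $\lambda_1$ is large.

\medskip
\textit{Step 1: Lagrangian form of the approximate solution.} Let $u$ be given by Proposition \ref{p:approx}, let $\rho^*$ be the corresponding density of Lemma \ref{l:euler}, and let $\varrho=y_2+u/2b$. For $t\le0$, define on $\overline\Sigma$ the vector field
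\[
X=(D\bar Z)^{-1}\big[(v[\rho^*]+2\rho^*g)\circ\bar Z-\partial_t\bar Z\big]-\frac{R[u]}{2b+\partial_2u}\,e_2 .
\]
The expression in square brackets equals $2b\,q(t,D)u+ug/2b$. Since $H^5\subset C^3$, \eqref{e:size} gives $\|X\|_{C^3}\lessapprox\epsilon_n\lambda_n^6$ on $I_n$. By \eqref{e:R}, $\partial_t\varrho+X\cdot\nabla\varrho=0$. In particular $X_2=0$ near $\partial\Sigma$, where $\varrho=y_2$.

As $\|X\|_{C^3}$ is integrable, $X$ has a flow $Y(t):\overline\Sigma\to\overline\Sigma$ with $Y(-\infty)=\mathrm{id}$. It satisfies $\varrho\circ Y=y_2$ and $\|Y-\mathrm{id}\|_{C^3}\lessapprox\epsilon_n\lambda_n^6$ on $I_n$. Let $\zeta^*=\bar Z\circ Y-\bar Z$. Then $\rho_{\zeta^*}=\rho^*$, $\zeta_2^*=-u\circ Y$, and
\begin{equation}\label{e:star}
\partial_t\zeta^*=V(\zeta^*)+E,
\end{equation}
where
\[
E=-(a,2b)\,\frac{R[u]}{2b+\partial_2u}\circ Y,\qquad \|E\|_{H^3}\le\frac Cb\,\|R[u]\|_{H^5}.
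\]
For $t\in[0,2]$ we set $\zeta^*(t)=\mathcal U(t,0)\zeta^*(0)$, so that \eqref{e:star} holds with $E=-N(\zeta^*)$. By Proposition \ref{p:energy}, \eqref{e:N} and \eqref{e:size}, we have $\|\zeta^*\|_{H^3}\le\epsilon_n\lambda_n^7$ on $I_n$, $\|\zeta^*\|_{H^3}\le\epsilon_1\lambda_1^7$ on $[0,2]$, and
\begin{equation}\label{e:total}
\int_{-\infty}^2\frac{G}{b}\,\|E\|_{H^3}\,dt\le C\epsilon_1^2\lambda_1^{17}+\sum_{n\ge2}\lambda_n^{-0.3}\le\epsilon_1^2\lambda_1^{18}.
\end{equation}

\textit{Step 2: the exact solution.} We look for $\zeta=\zeta^*+\xi$ with
\begin{equation}\label{e:fixed}
\xi(t)=\int_{-\infty}^t\mathcal U(t,s)\big[N(\zeta^*+\xi)-N(\zeta^*)-E\big](s)\,ds .
\end{equation}
Consider continuous $\xi:(-\infty,2]\to H^3(\Sigma)$ in the ball $\sup G\|\xi\|_{H^3}\le\epsilon_1^{7/4}$. Since $G\ge\epsilon_n^{-2}$ on $I_n$ for $n\ge2$, in this ball
\begin{equation}\label{e:small}
\|\zeta\|_{H^3}\le2\epsilon_n\lambda_n^7\ \text{ on }I_n,\qquad \|\zeta\|_{H^3}\le2\epsilon_1\lambda_1^7\ \text{ on }[0,2].
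\end{equation}
In particular $\sup_t\|\zeta\|_{H^3}/b\to0$ as $\lambda_1\to\infty$, and Lemma \ref{l:ode} applies. By Proposition \ref{p:energy} and \eqref{e:N}, the right-hand side of \eqref{e:fixed} has Lipschitz constant at most
\[
C\epsilon_1\lambda_1^{10}+C\sum_{n\ge1}b_{n+1}^{-3}\,\epsilon_n\lambda_n^7\le\frac12
\]
in the weighted norm. By \eqref{e:total}, its norm at $\xi=0$ is at most $C\epsilon_1^2\lambda_1^{18}\le\frac12\epsilon_1^{7/4}$. The contraction principle gives a solution $\zeta$ of \eqref{e:ode} on $(-\infty,2]$. Since $\zeta_2^*=-u\circ Y$ and $(1-\chi)u_1(0)$ is negligible,
\begin{equation}\label{e:attime0}
\|\one_\Sigma\zeta_2(0)+u_1(0)\|_{L^2(\Omega)}\le2\epsilon_1^{7/4}.
\end{equation}

\textit{Step 3: the mixing zone is not flat.} Suppose that both boundary curves of $Z(t,\Sigma)$ are horizontal lines for all $t\in[0,1]$. Then $v_2=\partial_tZ_2-2y_2\dot b=\partial_t\zeta_2$ is constant along each of them. The mean of $v_2$ on horizontal lines is zero, so these constants vanish. Outside the mixing zone $v_2$ is harmonic and in $H^1$, hence zero. By \eqref{e:L2}, the function $f=\one_\Sigma\zeta_2$ then solves
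\[
\partial_tf=m(t,D)f+N(\zeta)_2\qquad\text{in all of }\Omega .
\]
On this segment $m\le0$. So \eqref{e:N}, \eqref{e:small} and \eqref{e:attime0} give $\|f(1)+\Phi(1,0,D)u_1(0)\|_{L^2}\le3\epsilon_1^{7/4}$, and thus
\begin{equation}\label{e:tails}
\|\Phi(1,0,D)u_1(0)\|_{L^2(|y_2|>1)}\le3\epsilon_1^{7/4}.
\end{equation}
On the other hand $A_1=\chi_1$, and by \eqref{e:Phi},
\begin{gather*}
\Phi(1,0,D)u_1(0)=\frac{2\epsilon_1}{(2b_1\lambda_1)^{1/2}}\re\big(e^{i\varphi_1}h_{\lambda_1}(y_2)\big),\\
\widehat{h_{\lambda_1}}(\eta)=\psi(\theta_1\eta)\left(\frac{4+\eta^2}{1+\eta^2/(2b_1\lambda_1)^2}\right)^{1/4}\widehat{\chi_1}(\eta).
\end{gather*}
As $\lambda_1\to\infty$, $h_{\lambda_1}$ converges in $L^2$ to the function $h$ with $\widehat h=(4+\eta^2)^{1/4}\widehat{\chi_1}$. If $h$ were supported in $[-1,1]$, then $\widehat h$ would be entire. This is impossible, because the order of the zero of $(4+\eta^2)\widehat{\chi_1}^4$ at $2i$ is not a multiple of $4$. The left-hand side of \eqref{e:tails} is therefore at least $c\,\epsilon_1\lambda_1^{-1/2}$, a contradiction.

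On $[0,2]$ the parameter $a$ is constant, and \eqref{e:ode} is an analytic ODE in the variable $b$. By uniqueness, $\zeta(t)=\tilde\zeta(b(t))$ on both segments, with $\tilde\zeta$ analytic on $[\lambda_1^{-1},2)$. We have shown that $\partial_1\tilde\zeta_2(b)|_{\partial\Sigma}$ is not zero for all $b$. It thus vanishes for only finitely many $b\in[\lambda_1^{-1},\frac32]$.

\medskip
\textit{Step 4: change of time.} We map $(-\infty,1]$ onto $(0,\delta]$, affinely on each segment. The segment $[0,1]$ gets duration $\delta/2$, and each segment in $I_n$ gets duration
\[
\tau_n=\frac{\delta\,2^{-n-1}}{2+4K_n}\ge\frac{c\,\delta}{(\log\lambda_n)^{2}} .
\]
These segments have length at most $d_1$ and $d_n$ respectively. So the $i$-th derivative of the new $g$ is bounded by $C_i\,d_n\tau_n^{-i-1}$. This tends to zero as $n\to\infty$, and is uniformly small if $\lambda_1$ is large. Hence $g$ is smooth on $[0,\delta]$, vanishes to infinite order at both ends, and satisfies $\|g\|_{C^j}\le\varepsilon$. For $t\in[\delta,1]$ we take $a=\sigma_1$, $b=\lambda_1^{-1}+\int_\delta^t\beta$ and $\zeta=\tilde\zeta(b)$.

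By Lemma \ref{l:ode} and \eqref{e:small}, $\rho=\rho_\zeta$ solves \eqref{e:mipm} and satisfies (i). It equals $\rho_0$ for $|x_2|\ge3b(t)$, and $b(t)\to0$ as $t\to0$, so \eqref{e:data} holds. Property (ii) follows from \eqref{e:small} and $\nabla\rho\circ Z=(DZ)^{-T}e_2$. The second part of (iii) was proved in Step 3. If $\rho(t_0)=\bar\rho(t_0)$ for some $t_0>0$, then $\zeta_2(t_0)=0$, so $\zeta(t_0)$ is an equilibrium of \eqref{e:ode}. By uniqueness $\zeta_2\equiv0$, which contradicts Step 3. Finally, a mixing zone which is not a strip is invariant under only finitely many horizontal translations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3d}]
We may assume $\delta<1$. We apply Theorem \ref{t:main} with $\delta/2$ in place of $\delta$, and with $\beta$ constant on $[\delta,1]$. Taking $\beta$ small, we can make $\|g\|_{C^{j+1}([0,1])}$ as small as we wish. Let $\kappa=\dot g/\sqrt{1-|g|^2}$, and define an orthonormal frame of $\R^3$ by
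\[
\dot\omega_1=\kappa_1\omega_3,\qquad \dot\omega_2=\kappa_2\omega_3,\qquad \dot\omega_3=-\kappa_1\omega_1-\kappa_2\omega_2,\qquad \omega_i(0)=e_i .
\]
The vectors $(\omega_i\cdot e_3)_{i}$ and $(g_1,g_2,\sqrt{1-|g|^2})$ solve the same linear system with the same initial value, so they coincide. Set
\[
\mathsf M=-\sum_{i=1}^2\kappa_i\,(\omega_i\otimes\omega_3+\omega_3\otimes\omega_i),\qquad \Pi x=(\omega_1\cdot x,\ \omega_2\cdot x).
\]
Then $\mathsf M$ is symmetric, traceless, small in $C^j$, and zero for $t\ge\delta$. Moreover $\Pi e_3=g$ and $\dot\Pi+\Pi\mathsf M=0$.

Let $(\rho,v,P)$ be any of the translates in Theorem \ref{t:main}. Define
\[
\rho^{(3)}(t,x)=\rho(t,\Pi x),\qquad P^{(3)}(t,x)=P(t,\Pi x)-\tfrac12\,x\cdot\mathsf Mx .
\]
Darcy's law gives
\[
v^{(3)}=-\nabla P^{(3)}-\rho^{(3)}e_3=\mathsf Mx+\Pi^Tv(t,\Pi x)-\sqrt{1-|g|^2}\;\rho^{(3)}\omega_3 .
\]
This field is divergence free, because $\Pi\Pi^T=I$ and $\Pi\omega_3=0$. Furthermore,
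\[
\partial_t\rho^{(3)}+\big(v^{(3)}+2\rho^{(3)}e_3\big)\cdot\nabla\rho^{(3)}=\big[\partial_t\rho+(v+2\rho g)\cdot\nabla\rho\big](t,\Pi x)=0 .
\]
So $\rho^{(3)}$ is an entropy solution, locally Lipschitz for $t>0$, with datum $\operatorname{sign}x_2$, and $v^{(3)}-\mathsf Mx$ is bounded. Outside the mixing zones, the difference of two of the planar velocities is harmonic and square integrable on $\Omega$. It therefore tends to zero as $|x_2|\to\infty$, which gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF21} V. Arnaiz, \'A. Castro and D. Faraco, \textit{Semiclassical estimates for pseudodifferential operators and the Muskat problem in the unstable regime}, Comm. Math. Phys. 381 (2021).

\bibitem{CCF21} \'A. Castro, D. C\'ordoba and D. Faraco, \textit{Mixing solutions for the Muskat problem}, Invent. Math. 226 (2021).

\bibitem{CFG25} \'A. Castro, D. Faraco and B. Gebhard, \textit{Entropy solutions to the macroscopic incompressible porous media equation}, Anal. PDE 18 (2025), 2241--2292.

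\bibitem{CDP25} A. Cheskidov, M. Dai and S. Palasek, \textit{Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier--Stokes equations}, arXiv:2511.09556.

\bibitem{CP25} M. P. Coiculescu and S. Palasek, \textit{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv:2503.14699.

\bibitem{CFG11} D. C\'ordoba, D. Faraco and F. Gancedo, \textit{Lack of uniqueness for weak solutions of the incompressible porous media equation}, Arch. Ration. Mech. Anal. 200 (2011).

\bibitem{CMZ24} D. C\'ordoba and L. Mart\'inez-Zoroa, \textit{Finite time singularities of smooth solutions for the 2D incompressible porous media (IPM) equation with a smooth source}, preprint (2024).

\bibitem{FSz18} C. F\"orster and L. Sz\'ekelyhidi Jr., \textit{Piecewise constant subsolutions for the Muskat problem}, Comm. Math. Phys. 363 (2018).

\bibitem{Kru70} S. N. Kruzhkov, \textit{First order quasilinear equations in several independent variables}, Math. USSR Sb. 10 (1970).

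\bibitem{LM26} P. Luna-Velasco and F. Mengual, \textit{Mixing zone dynamics for the Saffman--Taylor instability with viscosity jump}, arXiv:2610.34504.

\bibitem{NSz21} F. Noisette and L. Sz\'ekelyhidi Jr., \textit{Mixing solutions for the Muskat problem with variable speed}, J. Evol. Equ. 21 (2021).

\bibitem{Otto99} F. Otto, \textit{Evolution of microstructure in unstable porous media flow: a relaxational approach}, Comm. Pure Appl. Math. 52 (1999).

\bibitem{Plis63} A. Pli\'s, \textit{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963).

\bibitem{ST58} P. G. Saffman and G. I. Taylor, \textit{The penetration of a fluid into a porous medium or Hele-Shaw cell containing a more viscous liquid}, Proc. Roy. Soc. London Ser. A 245 (1958).

\bibitem{Sze12} L. Sz\'ekelyhidi Jr., \textit{Relaxation of the incompressible porous media equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

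\bibitem{Zheng26} F. Zheng, \textit{Finite-time blowup of the IPM equation from smooth initial data without forcing}, arXiv:2610.06544.

\end{thebibliography}

\end{document}
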